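\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,times,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calf}{\mathcal F}
\newcommand{\Fp}{\mathcal F_\phi^p}
\newcommand{\Finf}{\mathcal F_\phi^\infty}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Traces of Fock spaces at the critical density]{Traces of Fock spaces at the critical density: the Cauchy transform suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
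Buckley, Massaneda and Ortega-Cerd\`a described the traces of Fock spaces on critical lattices by a size condition and a list of cancellation conditions, whose length depends on the exponent and the weight. We prove that the first of these, on the discrete Cauchy transform, is enough for every doubling weight and every $0<p\le\infty$. It may be tested on a subset of the lattice exactly when that subset is relatively dense. On any separated, relatively dense sequence, we show that the Cauchy transform describes the traces as soon as it is defined on all of them. We also give a sequence of critical density that admits no linear interpolation formula for $p=\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Which sequences $c=(c_\lambda)_{\lambda\in\Lambda}$ are restrictions to $\Lambda$ of functions in a Fock space, when $\Lambda$ is slightly too dense for their size alone to decide? We shall work with general doubling weights, but the question and the answer are easiest to read for the Gaussian.

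For $0<p\le\infty$ let $\calf^p$ be the space of entire functions $f$ such that $fe^{-|z|^2}\in L^p(\C)$. The trace of such a function on a uniformly separated sequence $\Lambda$ satisfies $(c_\lambda e^{-|\lambda|^2})\in\ell^p$. Seip and Wallst\'en \cite{Se,SW} showed that this condition characterises the traces precisely when the upper uniform density of $\Lambda$ is less than $2/\pi$. The model for the critical case is the lattice
\[
\Lambda=\omega(\Z+i\Z),\qquad \omega=\sqrt{\pi/2},
\]
whose Weierstrass function satisfies $|\sigma(z)|\simeq e^{|z|^2}\operatorname{dist}(z,\Lambda)$.

Buckley, Massaneda and Ortega-Cerd\`a \cite{BMO} described the traces on this lattice for $1\le p\le\infty$, adapting a scheme of Levin for Paley-Wiener spaces \cite[Lecture 21]{Le}. They added to the size condition one on the discrete Cauchy transform and, for $p=1$ and $p=\infty$, another on the discrete Beurling-Ahlfors transform. Writing $\pv\sum=\lim_{R\to\infty}\sum_{|\lambda|<R}$, our first result takes the following form in this setting.

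\begin{thm}\label{classical}
Let $\Lambda=\omega(\Z+i\Z)$ and $0<p<\infty$, and let $\Gamma\subseteq\Lambda$ meet every disc of some fixed radius. There is $f\in\calf^p$ with $f|\Lambda=c$ if and only if
\begin{itemize}
\item $\displaystyle\sum_{\lambda\in\Lambda}|c_\lambda|^pe^{-p|\lambda|^2}<\infty$ and
\item $\displaystyle\sum_{\gamma\in\Gamma}\Bigl|\pv\sum_{\lambda\neq\gamma}\frac{c_\lambda}{\sigma'(\lambda)(\gamma-\lambda)}\Bigr|^p<\infty$.
\end{itemize}
The same holds for $p=\infty$, with suprema in place of the outer sums and the kernel $\frac1{\gamma-\lambda}+\frac1\lambda$ in place of $\frac1{\gamma-\lambda}$ when $\lambda\ne0$. For every other subset $\Gamma$, and every $p$, the statement is false.
\end{thm}

The gain is larger when $|z|^2$ is replaced by a subharmonic function $\phi$ with doubling Laplacian. The description in \cite{BMO}, which is the most complete that we know of, then splits into cases. Two conditions suffice there for $p=2$, for $1<p<2$ under a Muckenhoupt hypothesis, and for $2<p<\infty$ under that hypothesis together with a restriction on the doubling constant. In all other cases there are further conditions, with kernels $(\lambda-\lambda')^{-n}$ for $2\le n\le N$, where $N$ may depend on the weight. We show that Theorem~\ref{classical} holds for every doubling weight, so that all the further conditions follow from the first two.

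We then go beyond lattices. In \cite{BMO} the sequence must be the zero set of a function $g$ whose modulus is comparable to $e^\phi$ away from its zeros. Lyubarskii and Seip \cite{LS}, and Dumont and Kellay \cite{DK}, studied the convergence of Lagrange series when $|g|e^{-\phi}$ is instead comparable to a power of $1+|z|$. We find that the traces are described by the Cauchy transform if and only if $|g'|e^{-\phi}$ decays at most polynomially along $\Lambda$. Apart from finite order, no upper bound on $g$ is needed. This covers, for example, the square lattice with one row of points added. Critical density alone is not enough: if one row is removed, then no linear formula of any kind solves the interpolation problem in $\calf^\infty$.

Our proofs use no singular integral theory. The Cauchy transform at a point of $\Lambda$ encodes the derivative of the interpolating function, so the two conditions control this function on a sequence with multiplicities whose density is above the critical one. What remains is to show that an entire function of limited growth, which is small on such a sequence, belongs to the space. Results of this kind go back to Cartwright \cite{Ca} and, for functions of order two, to Iyer \cite{Iy} and Pfluger.

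Section~2 collects preliminaries and Section~3 states the results. Section~4 contains representation formulas and Section~5 the theorem of Cartwright type. The main results are proved in Section~6.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the variables at hand, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on $\phi$, $p$, $g$ and the sequences of points. Lebesgue measure is denoted by $m$, and $tD$ is the disc $D$ dilated by $t$ about its centre.

\section{Technical Preliminaries}
\subsection{Doubling measures}
Throughout, $\phi$ is subharmonic and $\mu=\Delta\phi$ is a nonzero measure with $\mu(2D)\le C_\mu\,\mu(D)$ for every disc $D$. Define $\rho(z)$ by $\mu(D(z,\rho(z)))=1$, and put $D^R(z)=D(z,R\rho(z))$ and $D(z)=D^1(z)$. We use two facts from \cite[Lemma 2.1]{Ch} and \cite[Section 2.1]{MMO}. The function $\rho$ is $1$-Lipschitz, and there are $0<\alpha\le\beta$ such that
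\begin{equation}\label{doub}
(r/r')^\alpha\lesssim\mu(D)/\mu(D')\lesssim(r/r')^\beta
\end{equation}
for intersecting discs $D,D'$ of radii $r\ge r'$. Put $a=\alpha/\beta$. For $R\ge1$ and $\zeta\in D^R(z)$, comparing $D(z)$ and $D(\zeta)$ with $D^{2R}(z)$ gives
\begin{equation}\label{rho}
R^\alpha\lesssim\mu(D^R(z))\lesssim R^\beta,\qquad R^{1-1/a}\lesssim\rho(\zeta)/\rho(z)\lesssim R^{1-a}.
\end{equation}
In particular $z\in D^{CR^{1/a}}(\zeta)$, and $(1+|z|)^{1-1/a}\lesssim\rho(z)\lesssim(1+|z|)^{1-a}$.

Let $G_D\nu$ be the Green potential of a measure $\nu$ in a disc $D$ of radius $r$, normalised by $\Delta G_D\nu=-\nu$. Then
\begin{equation}\label{green}
0\le G_D\nu(z)\le\frac1{2\pi}\int_0^{2r}\nu(D(z,t))\frac{dt}t,
\end{equation}
and at the centre there is equality with $r$ in place of $2r$. By \eqref{doub}, $G_D\mu\lesssim\mu(D)$ in $D$, $G_D\mu\simeq\mu(D)$ at the centre, and $\phi$ is continuous. The Poisson integral of $\phi$ in $D$ is $\phi+G_D\mu$. It is the real part of a holomorphic function $H_D$, and
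\begin{equation}\label{triv}
|\phi-\re H_D|\lesssim\mu(D)\quad\text{in }D.
\end{equation}
We put $\vartheta(z)=H_{D(z)}'(z)$. If $\phi(z)=|z|^2$ then $\vartheta(z)=2\bar z$.

\subsection{Generalised Fock spaces and separated sequences}
For $0<p\le\infty$ let $\Fp$ be the space of entire functions $f$ for which $\|f\|_p$, the norm of $fe^{-\phi}$ in $L^p(dm/\rho^2)$, is finite. For $p<\infty$ and $0<r\le1/4$, \eqref{triv} and the subharmonicity of $|fe^{-H_{D(z)}}|^p$ give
\begin{equation}\label{pp}
\sup_{D^r(z)}|f|^pe^{-p\phi}\le C_r\int_{D^{2r}(z)}|f|^pe^{-p\phi}\frac{dm}{\rho^2}.
\end{equation}
Hence $\Fp$ is complete and contained in $\Finf$, and $|f|e^{-\phi}\to0$ at infinity if $p<\infty$.

\begin{defn}
A sequence $\Lambda$ is \emph{$\rho$-separated} if there is $0<\delta\le1/4$ such that $|\lambda-\lambda'|\ge4\delta\max\{\rho(\lambda),\rho(\lambda')\}$ for $\lambda\ne\lambda'$. It is \emph{relatively dense} if there is $R_0\ge1$ such that every disc $D^{R_0}(z)$ meets $\Lambda$. Its \emph{lower density} is
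\[
\mathcal D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z\in\C}\frac{\#(\Lambda\cap D^R(z))}{\mu(D^R(z))}.
\]
\end{defn}
With this normalisation the critical density is $1/2\pi$ \cite{MMO}.

Let $\Lambda$ be $\rho$-separated. The discs $D^{2\delta}(\lambda)$ are disjoint, and we write $\C_\Lambda=\C\setminus\bigcup_\lambda D^\delta(\lambda)$. For $R\ge1$, those discs $D^\delta(\lambda)$ that meet $D^R(z)$ lie in $D^{3R}(z)$, and each has mass $\gtrsim1$. Their number is therefore $\lesssim\mu(D^R(z))$. With \eqref{rho} this gives
\begin{equation}\label{count}
\#(\Lambda\cap D^R(z))\lesssim R^\beta,\qquad\#\{\lambda\in\Lambda:z\in D^R(\lambda)\}\lesssim R^{\beta/a}.
\end{equation}
Summing dyadically, the kernel $k(z,\zeta)=(1+|z-\zeta|/\rho(\zeta))^{-1}$ satisfies
\begin{equation}\label{schur}
\sup_{z\in\C}\sum_{\lambda\in\Lambda}\bigl(k(z,\lambda)^s+k(\lambda,z)^s\bigr)<\infty\qquad(s>\beta/a).
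\end{equation}

If $\Lambda$ is also relatively dense then, by \eqref{rho}, there is $R_1$ such that for large $R$ the discs $D^{R_1}(\lambda)$, $\lambda\in\Lambda\cap D^R(z)$, cover $D^{R/2}(z)$. Thus
\begin{equation}\label{dense}
\#(\Lambda\cap D)\gtrsim\mu(D)\quad\text{for all discs $D$ of sufficiently large mass.}
\end{equation}
So a $\rho$-separated sequence is relatively dense exactly when $\mathcal D^-(\Lambda)>0$.

\subsection{Generating functions and generalised lattices}
A \emph{generating function} of a $\rho$-separated sequence $\Lambda$ is an entire function $g$ with simple zeros on $\Lambda$ and no others. We compare it with $e^\phi$ through the continuous function
\[
u=\log|g|+\ell-\phi,\qquad\ell(z)=\sum_{\lambda\in\Lambda}\log^+\frac{\delta\rho(\lambda)}{|z-\lambda|}.
\]
Thus $|g|=e^{\phi+u}$ on $\C_\Lambda$, and $\delta\rho|g'|=e^{\phi+u}$ on $\Lambda$.

\begin{defn}
We say that $g$ has \emph{finite order} if $u\lesssim(1+|z|)^B$ for some $B$. If $u$ is bounded and $\Lambda$ is relatively dense, then $g$ is a \emph{multiplier} and $\Lambda$ is a \emph{critical lattice}.
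\end{defn}
By \cite[Lemma 4]{MMO} these are the critical lattices of \cite{BMO}, and they exist for every $\phi$ \cite[Theorem 17]{MMO}. When $\phi$ has polynomial growth, which can be arranged by subtracting a harmonic function, finite order has its usual meaning. Canonical products therefore give every $\rho$-separated sequence a generating function of finite order.

The condition that will matter is
\begin{equation}\label{low}
u(z)\ge-C\log(2+|z|).
\end{equation}

\begin{lemma}\label{growth}
(i) If \eqref{low} holds on $\C$, then $u\lesssim\mu(D(0,r))$ in $D(0,r)$ for $r\ge1$.

(ii) If $\Lambda$ is relatively dense, $g$ has finite order and \eqref{low} holds on $\Lambda$, then it holds on $\C$ with another constant.
\end{lemma}
\begin{proof}
The measure $\nu=\Delta(u+\phi)$ spreads a mass $2\pi$ uniformly over each circle $\partial D^\delta(\lambda)$. Hence $\nu(D(z,t))\lesssim\mu(D(z,t))$ for $t\ge\rho(z)$, and $\nu(D(z,t))\lesssim t/\rho(z)$ for $t\le\rho(z)$. By \eqref{green}, in any disc $D$ the Poisson integral $h_D=u-G_D\mu+G_D\nu$ of $u$ satisfies
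\begin{equation}\label{uh}
|u-h_D|\lesssim1+\mu(D).
\end{equation}

(i) Take $D=D(0,2r)$. Since $\log(2+r)\lesssim\mu(D)$, the function $h_D+C\mu(D)$ is positive for a suitable $C$, and its value at $0$ is $\lesssim\mu(D)$. Apply Harnack's inequality.

(ii) Let $u^-=\max(-u,0)$ and $U(r)=\sup_{|z|\le r}u^-$. The same argument, applied to $-u$, shows that $U(r)\lesssim r^B$ for some $B>0$ and all $r\ge1$.

Given $z$, take $\lambda\in\Lambda\cap D^{R_0}(z)$ and $D=D^{5R_0}(z)$. By \eqref{uh}, $h=h_D+\sup_Du^-+C$ is positive, so $h(\lambda)\le\frac32h(z)$ by Harnack's inequality. Rearranging,
\[
u^-(z)\le u^-(\lambda)+\tfrac13\sup_Du^-+C.
\]
Choose $q>1$ with $q^B\le2$. Since $\rho(z)=o(|z|)$, we get $U(r)\le C\log r+\frac13U(qr)$ for large $r$. Iterating gives $U(r)\lesssim\log r$, because $3^{-j}U(q^jr)\to0$.
\end{proof}

\subsection{Jensen's formula}
For $R\ge1$ let $A_Rv(z)$ be the area mean of $v$ over $D^R(z)$, and put
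\[
N_R(\nu,z)=\int_0^1\nu(D^{tR}(z))(1-t^2)\frac{dt}t.
\]
We identify sequences with their counting measures. For subharmonic $v$, Jensen's formula reads $A_Rv=v+N_R(\Delta v/2\pi,\cdot)$. By \eqref{doub}, $N_R(\mu,z)\simeq\mu(D^R(z))$. By \eqref{dense}, a $\rho$-separated, relatively dense $\Gamma$ satisfies
\begin{equation}\label{NG}
N_R(\Gamma,z)\gtrsim R^\alpha\quad\text{for all $z$ and all large $R$.}
\end{equation}
The mean of $\ell$ over each $D^\delta(\lambda)$ is $1/2$, and those discs that meet $D^R(z)$ lie in $D^{3R}(z)$. So $A_R\ell\le5$, and
\begin{equation}\label{Ju}
A_Ru-u\le N_R(\Lambda,\cdot)-N_R(\mu/2\pi,\cdot)+5.
\end{equation}

Suppose that the set $\Lambda\cup\Gamma$ is $\rho$-separated, and take $\delta$ to be its separation constant. We write $X=\Lambda+\Gamma$ for the union in which the points of $\Lambda\cap\Gamma$ are counted twice. Put
\[
E_R(z)=N_R(X,z)-N_R(\mu/2\pi,z).
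\]
We call $X$ \emph{supercritical} if there is $c_0>0$ such that $E_R(z)\ge c_0R^\alpha$ for all $z$ and all large $R$.

\begin{lemma}\label{super}
$X$ is supercritical if $\mathcal D^-(X)>1/2\pi$. It is also supercritical if $\Lambda$ is a critical lattice and $\Gamma$ is relatively dense.
\end{lemma}
\begin{proof}
In the first case there are $\epsilon,r_0>0$ with $\#(X\cap D^r(z))\ge(1+\epsilon)\mu(D^r(z))/2\pi$ for $r\ge r_0$. Hence $E_R\ge\epsilon N_R(\mu/2\pi,\cdot)-C$. In the second case \eqref{Ju} gives $E_R\ge N_R(\Gamma,\cdot)-C$, and we use \eqref{NG}.
\end{proof}

\section{Statement of the main results}
We write $d_\lambda=c_\lambda/g'(\lambda)$, and we read $1/\lambda$ as $0$ when $\lambda=0$. For $\gamma\in\Lambda$ define
\[
\mathcal C_\gamma=\pv\sum_{\lambda\ne\gamma}\frac{d_\lambda}{\gamma-\lambda}\quad\text{if }p<\infty,\qquad
\mathcal C_\gamma=\pv\sum_{\lambda\ne\gamma}d_\lambda\Bigl(\frac1{\gamma-\lambda}+\frac1\lambda\Bigr)\quad\text{if }p=\infty.
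\]
The following statement contains Theorem~\ref{classical}. With $\Gamma=\Lambda$ it replaces the four main theorems of \cite[Section 3]{BMO}.

\begin{thm}\label{main}
Let $\Lambda$ be a critical lattice with multiplier $g$, let $0<p\le\infty$ and let $\Gamma\subseteq\Lambda$. The two conditions
\begin{itemize}
\item[(a)] $(c_\lambda e^{-\phi(\lambda)})_{\lambda\in\Lambda}\in\ell^p$,
\item[(b)] $\mathcal C_\gamma$ exists for every $\gamma\in\Gamma$, and $(\mathcal C_\gamma)_{\gamma\in\Gamma}\in\ell^p$,
\end{itemize}
characterise the traces of $\Fp$ on $\Lambda$ if and only if $\Gamma$ is relatively dense. In that case
\[
\inf\{\|f\|_p:f|\Lambda=c\}\simeq\|ce^{-\phi}\|_{\ell^p(\Lambda)}+\|\mathcal C\|_{\ell^p(\Gamma)}.
\]
\end{thm}

In particular the remaining conditions of \cite{BMO} are always redundant.

\begin{cor}\label{higher}
If $\Gamma$ is relatively dense and (a) and (b) hold, then for every $n\ge2$
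\[
\Bigl\|\Bigl(\rho(\lambda')^{n-1}\pv\sum_{\lambda\ne\lambda'}\frac{d_\lambda}{(\lambda-\lambda')^n}\Bigr)_{\lambda'\in\Lambda}\Bigr\|_{\ell^p}\le C_n\bigl(\|ce^{-\phi}\|_{\ell^p(\Lambda)}+\|\mathcal C\|_{\ell^p(\Gamma)}\bigr).
\]
\end{cor}

For more general sequences we use the Cauchy transform in the widest sense that finite genus allows. Consider the series
\[
\mathcal K_N(z)=\frac{d_0}z+\sum_{\lambda\ne0}\frac{d_\lambda}{z-\lambda}\Bigl(\frac z\lambda\Bigr)^N,
\]
with the first term omitted if $0\notin\Lambda$. By \eqref{count}, it converges on $\C\setminus\Lambda$ for some $N$ exactly when $d_\lambda$ grows at most polynomially. In that case we say that $c$ \emph{has a Cauchy transform}. We give this name to each function $F=\mathcal K_N+P$, where $N$ is large and $P$ is a polynomial. Changing $N$ only changes $P$. We write $F^\circ(z)$ for the constant term of the Laurent expansion of $F$ at $z$.

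A \emph{test sequence} for $\Lambda$ is a relatively dense $\Gamma$ such that $\Lambda\cup\Gamma$ is $\rho$-separated and $\mathcal D^-(\Lambda+\Gamma)>1/2\pi$. One can always be obtained by adding enough points to $\Lambda$. If $\mathcal D^-(\Lambda)>1/4\pi$ we may take $\Gamma=\Lambda$, and if $\mathcal D^-(\Lambda)\ge1/2\pi$ we may take any relatively dense subset of $\Lambda$. For $\gamma\in\Gamma$ put
\[
T_\gamma(F)=\begin{cases}g(\gamma)F(\gamma),&\gamma\notin\Lambda,\\ \rho(\gamma)\bigl(g'(\gamma)F^\circ(\gamma)+\kappa_\gamma c_\gamma\bigr),&\gamma\in\Lambda,\end{cases}
\qquad\text{where }\kappa_\gamma=\frac{g''(\gamma)}{2g'(\gamma)}-\vartheta(\gamma).
\]
On a critical lattice $\rho(\gamma)\kappa_\gamma$ is bounded, which is why this term is absent from Theorem~\ref{main}.

\begin{thm}\label{general}
Let $\Lambda$ be $\rho$-separated and relatively dense, with a generating function $g$ of finite order. Let $\Gamma$ be a test sequence and $0<p\le\infty$. The following are equivalent.
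\begin{itemize}
\item[(i)] There is $M$ such that $|g'(\lambda)|\gtrsim(1+|\lambda|)^{-M}e^{\phi(\lambda)}$ for $\lambda\in\Lambda$.
\item[(ii)] Every trace of $\Fp$ on $\Lambda$ has a Cauchy transform.
\item[(iii)] The traces of $\Fp$ on $\Lambda$ are exactly the sequences $c$ that satisfy (a) and
\begin{itemize}
\item[(b$'$)] $c$ has a Cauchy transform $F$ with $(T_\gamma(F)e^{-\phi(\gamma)})_{\gamma\in\Gamma}\in\ell^p$.
\end{itemize}
\end{itemize}
If these hold, the solutions in $\Fp$ of $f|\Lambda=c$ are the functions $f=gF$ with $F$ as in (b$'$), and $\|f\|_p$ is comparable to the sum of the norms in (a) and (b$'$). Moreover $F=\mathcal K_N+P$ with $\deg P\le N$, where $N$ depends only on $g$ and $\phi$.
\end{thm}

Both alternatives occur at the critical density. Take $\phi(z)=|z|^2$ and
\[
\Lambda^+=\omega(\Z+i\Z)\cup\omega(\Z+\tfrac12),\qquad\Lambda^-=\omega(\Z+i\Z)\setminus\R.
\]
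These sequences have the same upper and lower densities as the lattice. The generating functions $\sigma(z)\cos(\pi z/\omega)$ and $\sigma(z)/\sin(\pi z/\omega)$ have $u=\pm\pi|\im z|/\omega+O(1)$ respectively. So Theorem~\ref{general} describes the traces on $\Lambda^+$, although $|g|e^{-\phi}$ grows exponentially. On $\Lambda^-$ the obstruction goes beyond the Cauchy kernel. We give the space of traces its quotient norm.

\begin{thm}\label{nolinear}
No generating function of $\Lambda^-$ of finite order satisfies (i). Moreover, there is no bounded linear operator $\mathcal E:\calf^\infty|\Lambda^-\to\calf^\infty$ such that $(\mathcal Ec)|\Lambda^-=c$ for all $c$.
\end{thm}

By the Banach-Steinhaus and closed graph theorems, there are then no entire functions $f_\lambda$ such that $\pv\sum c_\lambda f_\lambda$ converges pointwise to a solution in $\calf^\infty$ for every trace $c$. We do not offer another description of the traces when (i) fails.

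\section{Representation formulas}
In this section $\Lambda$ is $\rho$-separated and $F$ is meromorphic with at most simple poles, all in $\Lambda$, and residues $d_\lambda$. Both $d_\lambda$ and $F^\circ(\lambda)$ can be read from the circle $\partial D^\delta(\lambda)$:
\begin{equation}\label{circ}
d_\lambda=\frac1{2\pi i}\int_{\partial D^\delta(\lambda)}F\,dz,\qquad F^\circ(\lambda)=\frac1{2\pi i}\int_{\partial D^\delta(\lambda)}\frac{F\,dz}{z-\lambda}.
\end{equation}

\begin{lemma}\label{rep}
Every Cauchy transform $F$ satisfies $|F|e^{-\ell}\lesssim(1+|z|)^B$ on $\C$, for some $B$. Conversely, if $|F|\lesssim(1+|z|)^B$ on $\C_\Lambda$, then $F=\mathcal K_N+P$ with $\deg P\le N$, where $N$ depends only on $B$ and $\phi$.
\end{lemma}
\begin{proof}
If $d_\lambda$ grows polynomially and $N$ is large, then $\sum_{\lambda\ne0}|d_\lambda|\rho(\lambda)^{-1}|\lambda|^{-N}<\infty$. On $\C_\Lambda$ we have $|z-\lambda|\ge\delta\rho(\lambda)$, so $|\mathcal K_N|\lesssim(1+|z|)^N$ there. The maximum principle for $(z-\lambda)F(z)$ in $D^\delta(\lambda)$ completes the first claim.

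Conversely, \eqref{circ} gives $|d_\lambda|\lesssim\rho(\lambda)(1+|\lambda|)^B$, so any $N>B+\beta$ will do above. The entire function $F-\mathcal K_N$ is $O((1+|z|)^N)$ on $\C_\Lambda$, and hence on $\C$. It is therefore a polynomial of degree at most $N$.
\end{proof}

The first two parts of the next lemma are essentially the formulas of \cite[Section 4]{BMO}, and we use the same contours.

\begin{lemma}\label{pvrep}
(i) If $F\to0$ as $z\to\infty$ in $\C_\Lambda$, then
\begin{equation}\label{pv1}
F(z)=\pv\sum_{\lambda\in\Lambda}\frac{d_\lambda}{z-\lambda}.
\end{equation}
(ii) If $F=o(|z|)$ as $z\to\infty$ in $\C_\Lambda$, then
\begin{equation}\label{pv2}
F(z)=F^\circ(0)+\pv\sum_{\lambda\in\Lambda}d_\lambda\Bigl(\frac1{z-\lambda}+\frac1\lambda\Bigr).
\end{equation}
(iii) If $(d_\lambda)$ is any sequence of polynomial growth and $\mathcal C_\gamma$ exists for infinitely many $\gamma\in\Lambda$, then the series in \eqref{pv1} (for $p<\infty$) or in \eqref{pv2} (for $p=\infty$) converges to a Cauchy transform.

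In each case the remainders tend to zero uniformly on compact subsets of $\C$, so Laurent coefficients may be computed term by term.
\end{lemma}
\begin{proof}
For large $R$ form $\Omega_R$ from $D(0,R)$ by adding the discs $D^\delta(\lambda)$ with $|\lambda|<R$ and removing the closures of the others. Then $\partial\Omega_R\subset\C_\Lambda$, and $|w|\simeq R$ on $\partial\Omega_R$. If $\overline{D^\delta(\lambda)}$ meets the circle $|w|=R$, then $D^{2\delta}(\lambda)$ contains an arc of it of length $\delta\rho(\lambda)$. These arcs are disjoint, so $\partial\Omega_R$ has length $O(R)$. By the residue theorem, the remainders in (i) and (ii) are
\[
\frac1{2\pi i}\int_{\partial\Omega_R}\frac{F(w)}{w-z}\,dw\qquad\text{and}\qquad\frac1{2\pi i}\int_{\partial\Omega_R}\frac{zF(w)}{w(w-z)}\,dw,
\]
and they tend to zero.

For (iii), fix a large $N$. The sum over $|\lambda|<R$ differs from the corresponding partial sum of $\mathcal K_N$ by a polynomial $P_R$ of degree less than $N$. Taking constant Laurent terms at $\gamma$, we see that $P_R(\gamma)$ converges whenever $\mathcal C_\gamma$ exists. Convergence at $N$ points forces $P_R$ to converge to a polynomial.
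\end{proof}

For the functions $F$ in this lemma we therefore have, wherever $\mathcal C_\gamma$ is defined,
\begin{equation}\label{CF}
F^\circ(\gamma)=\mathcal C_\gamma\quad(p<\infty),\qquad F^\circ(\gamma)=\mathcal C_\gamma+F^\circ(0)+d_\gamma/\gamma\quad(p=\infty),
\end{equation}
with $F^\circ(0)=0$ in case (iii) for $p=\infty$. Note also that $|d_\gamma/\gamma|\lesssim|d_\gamma|/\rho(\gamma)$.

\section{A theorem of Cartwright type}
Let $X=\Lambda+\Gamma$ be as in Section~2.4. For an entire function $f$ write $v=|f|e^{-\phi}$ and
\[
[f]_x=\begin{cases}v(x),&x\text{ a simple point of }X,\\ v(x)+\rho(x)\,|f'(x)-\vartheta(x)f(x)|\,e^{-\phi(x)},&x\text{ a double point of }X.\end{cases}
\]
Cauchy's estimate for $fe^{-H_{D(x)}}$ gives $[f]_x\lesssim\sup_{D^\delta(x)}v$. Hence, by \eqref{pp},
\begin{equation}\label{easy}
\|[f]\|_{\ell^p(X)}\lesssim\|f\|_p.
\end{equation}
We want to reverse this inequality without knowing that $f\in\Fp$. We start from Jensen's formula, whose use in sampling problems goes back to Beurling \cite{Be}; see also \cite{BO}.

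\begin{lemma}\label{local}
For each $R\ge1$ there is $C_R$ with the following property. If $f$ is entire, $z\in\C$, $b>0$ and $b\ge C_R[f]_x$ for all $x\in X\cap D^R(z)$, then
\[
v(z)\le b+\exp\bigl(A_R[\log(v+b)](z)-E_R(z)\bigr).
\]
\end{lemma}
\begin{proof}
In this proof implicit constants depend on $R$. Let $H=H_{D^{3R}(z)}$ and $h=fe^{-H}$. For $x\in X\cap D^R(z)$ we have $D(x)\subset D^{3R}(z)$ and $\rho(x)\simeq\rho(z)$. By \eqref{triv}, $\re(H-H_{D(x)})$ is bounded in $D(x)$, so $\rho(x)|H'(x)-\vartheta(x)|\lesssim1$. Thus $|h(x)|\lesssim[f]_x$, and at double points also $\rho(z)|h'(x)|\lesssim[f]_x$.

After rescaling by $\rho(z)$, the points of $X\cap D^R(z)$ are bounded in number and uniformly separated. The Hermite polynomial $Q$ that interpolates $h$ at these points therefore satisfies $|Qe^H|e^{-\phi}\le b$ in $D^R(z)$, if $C_R$ is large enough.

The function $f_1=f-Qe^H$ vanishes on $X\cap D^R(z)$ with multiplicities, and $v_1=|f_1|e^{-\phi}$ satisfies $|v-v_1|\le b$ in $D^R(z)$. If $f_1(z)=0$ we are done. Otherwise Jensen's formula, applied to $\log|f_1|$ and to $\phi$, gives $\log v_1(z)\le A_R[\log v_1](z)-E_R(z)$. The lemma follows.
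\end{proof}

The next proposition is all that Theorem~\ref{main} needs from this section.

\begin{prop}\label{sampling}
Let $X$ be supercritical and $0<p\le\infty$. If $f$ is entire and $v$ has at most polynomial growth, then $\|f\|_p\lesssim\|[f]\|_{\ell^p(X)}$. The constant does not depend on the growth of $v$.
\end{prop}
\begin{proof}
Let $Y$ be a maximal set with $|y-y'|\ge\frac13\max\{\rho(y),\rho(y')\}$ for $y\ne y'$. The discs $D^{1/2}(y)$ cover $\C$, so the numbers $v_y=\sup_{D^{1/2}(y)}v$ satisfy $\|f\|_p\lesssim\|(v_y)\|_{\ell^p}$.

If $z\in D^{1/2}(y)$ then $D^R(z)\subset D^{2R}(y)$, and if $D^{1/2}(y')$ meets $D^{2R}(y)$ then $y'\in D^{5R}(y)$. Let $b_y$ be the maximum of $[f]_x$ over $X\cap D^{2R}(y)$. For large $R$, Lemma~\ref{local} gives
\begin{equation}\label{contract}
v_y\le2C_Rb_y+e^{-c_0R^\alpha}\max_{y'\in Y\cap D^{5R}(y)}v_{y'}.
\end{equation}
By \eqref{count}, $\|(b_y)\|_{\ell^p}\le C_R'\|[f]\|_{\ell^p}$, and each $y'$ occurs in \eqref{contract} for at most $CR^{\beta/a}$ points $y$.

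Put $q_y=(1+|y|/L)^{-K}$, with $K$ so large that $(q_yv_y)\in\ell^p$ for every $L\ge1$. Since $\sup_y\rho(y)/(L+|y|)\to0$ as $L\to\infty$, for fixed $R$ and large $L$ we have $q_y\le2q_{y'}$ whenever $y'\in D^{5R}(y)$. For $p<\infty$ it follows that
\[
\sum_y(q_yv_y)^p\le(4C_RC_R')^p\|[f]\|_{\ell^p}^p+4^pCR^{\beta/a}e^{-pc_0R^\alpha}\sum_y(q_yv_y)^p.
\]
Fix $R$, independently of $f$, $K$ and $L$, so that the last coefficient is at most $1/2$. Absorb the last term and let $L\to\infty$. For $p=\infty$ take suprema instead, with $2e^{-c_0R^\alpha}\le1/2$.
\end{proof}

In Theorem~\ref{general} we only know at first that $v$ is bounded by a polynomial times $e^u$, which can be far larger than any polynomial. To deal with this we use the Markov chain $(Z_n)$ whose transition operator is $A_R$, for a fixed $R$. That is, $Z_{n+1}$ is uniformly distributed in $D^R(Z_n)$. Let $\tau_D$ be its first exit time from $D$. The passage from mean exit times to a tail bound in the next proof is a standard device for diffusions; see \cite{Ba}.

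\begin{lemma}\label{exit}
Fix $R\ge1$ and $\epsilon>0$. There is $\eta>0$ such that, for all large $r$ and all $|z|\le5r/4$,
\[
\Prob_z\bigl(\tau_{D(0,2r)}\le\eta\,\mu(D(0,r))\bigr)\le\epsilon.
\]
\end{lemma}
\begin{proof}
Constants here depend on $R$, so that $A_R\phi-\phi\simeq1$. Let $D=D(x,t)$ be a disc in which $R\rho\le t$. A step from $D$ then lands in $2D$.

The function $G=G_{3D}\mu$ satisfies $0\le G\lesssim\mu(D)$, and $G-A_RG=A_R\phi-\phi\gtrsim1$ in $D$. By optional stopping, $\E_y\tau_D\le C_1\mu(D)$ for all $y\in D$.

Next let $G_0=G_D\mu$, extended by zero. Then $\phi+G_0$ is the Poisson modification of $\phi$, which is subharmonic, so $A_RG_0\ge G_0-C$. As $G_0(Z_{\tau_D})=0$, optional stopping gives $G_0(x)\le C\,\E_x\tau_D$. Hence $\E_x\tau_D\ge2c_1\mu(D)$ for some $c_1>0$.

By the Markov property, $\E_x\tau_D\le n+C_1\mu(D)\Prob_x(\tau_D>n)$ for every integer $n\ge0$. Taking $n=\lfloor c_1\mu(D)\rfloor$ we get
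\begin{equation}\label{PZ}
\Prob_x(\tau_D>c_1\mu(D))\ge c_2:=c_1/C_1.
\end{equation}

Choose $J$ with $(1-c_2)^J\le\epsilon$ and put $t=r/(4J)$. For large $r$ we have $R\rho\le t$ in $D(0,3r)$. Run the chain until it leaves the disc of radius $t$ about its starting point, and repeat this $J$ times. Throughout, $|Z_n|\le5r/4+2tJ<2r$. Each of the $J$ discs has mass at least $c_J\mu(D(0,r))$, by \eqref{doub}. By \eqref{PZ} and the strong Markov property, with probability at least $1-\epsilon$ some stage lasts longer than $c_1c_J\mu(D(0,r))$.
\end{proof}

\begin{prop}\label{PL}
Let $g$ be a generating function of $\Lambda$ satisfying \eqref{low} on $\C$. Suppose that $\Gamma$ is relatively dense and $X=\Lambda+\Gamma$ is supercritical. If $F$ is a Cauchy transform, $f=gF$ and $[f]$ is bounded on $X$, then $f\in\Finf$.
\end{prop}
\begin{proof}
Constants here may depend on $f$. Fix $R$ so large that $E_R\ge1$ and $N_R(\Gamma,\cdot)\ge7$ everywhere. Fix $b\ge1$ with $b\ge C_R\sup_X[f]$, and put $w=\log(v+b)\ge0$.

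Where $v\ge3b$ we have $v-b\ge(v+b)/2$. At such points Lemma~\ref{local} shows that $E_R$ is finite and $A_Rw-w\ge E_R-\log2$. Combining this with \eqref{Ju},
\begin{equation}\label{two}
A_Rw\ge w\quad\text{and}\quad A_R(u-w)\le u-w-1\qquad\text{wherever }v\ge3b.
\end{equation}

Since $v=|F|e^{-\ell}e^u$, Lemma~\ref{rep} and \eqref{low} provide $B$ and $C$ such that
\[
s:=u-w+B\log|z|+C\ge0\qquad(|z|\ge1).
\]
In particular, by Lemma~\ref{growth}(i),
\begin{equation}\label{wgrowth}
w\lesssim\mu(D(0,r))\quad\text{in }D(0,r),\qquad r\ge1.
\end{equation}
Choose $r_0$ such that $D^R(z)\subset\{|\zeta|>1\}$ when $|z|\ge r_0$. Choose $w_0\ge\log4b$ with $w\le w_0$ in $\{|z|\le r_0\}$. We claim that $\Omega=\{w>w_0\}$ is empty, which will prove the proposition.

Suppose that $z_0\in\Omega$. Start the chain at $z_0$ and let $\tau=\tau_\Omega$. In $\Omega$ both inequalities \eqref{two} hold, and $A_Rs\le s-1$ because $\log|z|$ is harmonic away from $0$. So $s(Z_{n\wedge\tau})+n\wedge\tau$ is a nonnegative supermartingale, and
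\[
\E\tau\le s(z_0)<\infty.
\]

For large $j$ put $\tau_j=\tau_{D(0,2^j)}$, $\mu_j=\mu(D(0,2^j))$ and $p_j=\Prob(\tau_j<\tau)$. Then $|Z_{\tau_j}|\le\frac54\,2^j$. Let $\eta$ be given by Lemma~\ref{exit} with $\epsilon=1/(2C_\mu)$. If $\tau_{j+1}<\tau\le\eta\mu_j$, then $\tau_j<\tau$ and $\tau_{j+1}-\tau_j\le\eta\mu_j$. The strong Markov property thus gives $p_{j+1}\le\Prob(\tau>\eta\mu_j)+\epsilon p_j$, and so
\[
\mu_{j+1}p_{j+1}\le C_\mu\,\mu_j\Prob(\tau>\eta\mu_j)+\tfrac12\mu_jp_j.
\]
The first term on the right tends to zero because $\E\tau<\infty$. Hence $\mu_jp_j\to0$.

Finally, $w(Z_{n\wedge\tau\wedge\tau_j})$ is a bounded submartingale by \eqref{two}. Using \eqref{wgrowth},
\[
w(z_0)\le\E\,w(Z_{\tau\wedge\tau_j})\le w_0+C\mu_jp_j.
\]
Letting $j\to\infty$ contradicts $z_0\in\Omega$.
\end{proof}

\section{Proofs}
If $f=gF$ and $\gamma\in\Lambda$, then multiplying the Laurent expansions at $\gamma$ gives
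\begin{equation}\label{jet}
f(\gamma)=c_\gamma,\qquad f'(\gamma)-\vartheta(\gamma)f(\gamma)=g'(\gamma)F^\circ(\gamma)+\kappa_\gamma c_\gamma.
\end{equation}
On a critical lattice $|g'(\lambda)|\simeq e^{\phi(\lambda)}/\rho(\lambda)$, so (a) says that $(d_\lambda/\rho(\lambda))\in\ell^p$.

\begin{proof}[Proof of the necessity in Theorem~\ref{main}]
Let $f\in\Fp$ and $F=f/g$. Condition (a) follows from \eqref{pp}. On $\C_\Lambda$ we have $|F|\simeq|f|e^{-\phi}$, which is bounded and, for $p<\infty$, tends to zero. So Lemma~\ref{pvrep} applies, and \eqref{CF} holds for every $\gamma\in\Lambda$. By \eqref{circ}, $|F^\circ(\gamma)|\lesssim\sup_{D^\delta(\gamma)}|f|e^{-\phi}$, and also $|F^\circ(0)|\lesssim\|f\|_\infty$. Now \eqref{pp} gives
\[
\|ce^{-\phi}\|_{\ell^p(\Lambda)}+\|\mathcal C\|_{\ell^p(\Lambda)}\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{main}]
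Let $\Gamma$ be relatively dense and assume (a) and (b). Lemma~\ref{pvrep}(iii) provides a Cauchy transform $F$ satisfying \eqref{CF} on $\Gamma$. The entire function $f=gF$ has trace $c$, and $|f|e^{-\phi}$ has polynomial growth by Lemma~\ref{rep}.

The number $\kappa_\gamma$ is the logarithmic derivative at $\gamma$ of $g(z)e^{-H_{D(\gamma)}(z)}/(z-\gamma)$. The modulus of this function is comparable to $1/\rho(\gamma)$ in $D^\delta(\gamma)$, so $\rho(\gamma)|\kappa_\gamma|\lesssim1$. By \eqref{jet} and \eqref{CF},
\[
[f]_\gamma\lesssim|c_\gamma|e^{-\phi(\gamma)}+|\mathcal C_\gamma|\qquad(\gamma\in\Gamma).
\]
Since $\Lambda+\Gamma$ is supercritical by Lemma~\ref{super}, Proposition~\ref{sampling} gives $f\in\Fp$ with the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{higher}]
Let $f$ be the solution just constructed. By Lemma~\ref{pvrep}, $-\pv\sum_{\lambda\ne\lambda'}d_\lambda(\lambda-\lambda')^{-n}$ exists and is the coefficient of $(z-\lambda')^{n-1}$ in the Laurent expansion of $f/g$ at $\lambda'$. Apply Cauchy's estimate on $\partial D^\delta(\lambda')$, and then \eqref{pp}.
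\end{proof}

\begin{proof}[Proof that relative density is needed in Theorem~\ref{main}]
Suppose that $\Gamma$ is not relatively dense. We construct a sequence that satisfies (a) and (b) but is not a trace.

There are discs of arbitrarily large mass that miss $\Gamma$. Given a bounded set, any such disc of large enough mass contains a disc of a quarter of the radius, and so of comparable mass, that misses this set. We may therefore choose discs $D_n$ of radii $r_n$ with $\mu(D_n)\ge2^n$, such that the discs $3D_n$ are disjoint, miss $\Gamma$ and lie in $\{|z|>n\}$. By \eqref{doub}, $\rho\lesssim2^{-n/\beta}r_n$ in $2D_n$. Discarding finitely many discs, we may assume that $\rho\le r_n$ in $2D_n$.

Take smooth functions $0\le\chi_n\le1$, supported in $2D_n$ and equal to $1$ in $D_n$, with $|\nabla\chi_n|\lesssim1/r_n$. Put
\[
\chi=\sum_nt_n\chi_n,\qquad t_n=\mu(D_n)^{-1/p}\ \text{ if }p<\infty,\qquad t_n=\sqrt n\ \text{ if }p=\infty.
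\]
Partition $\C$ into Borel sets $Q_\lambda$ with $D^\delta(\lambda)\subset Q_\lambda\subset D^{R_1}(\lambda)$, and let $e_\lambda=\sup_{Q_\lambda}\rho|\bar\partial\chi|$. In $2D_n$ we have $\rho|\bar\partial\chi|\lesssim t_n2^{-n/\beta}$, and $2D_n$ meets $O(\mu(D_n))$ of the sets $Q_\lambda$. Hence $e\in\ell^p$ and $e_\lambda\to0$.

We correct $\chi$ to a meromorphic function, using kernels modelled on the peak functions of \cite{MMO}. Fix an integer $K$ with $K\min(1,p)>\beta/a$. Let $S_\lambda$ consist of $K$ points of $\Lambda$ nearest to $\lambda$. By \eqref{dense}, they lie within a distance $O(\rho(\lambda))$ of $\lambda$. Define
\[
V_\lambda(z)=\frac1\pi\int_{Q_\lambda}\frac{\bar\partial\chi(\zeta)}{z-\zeta}\prod_{\xi\in S_\lambda}\frac{\zeta-\xi}{z-\xi}\,dm(\zeta).
\]
By partial fractions, $V_\lambda$ is a continuous solution of $\bar\partial V_\lambda=1_{Q_\lambda}\bar\partial\chi$ plus a rational function with simple poles in $S_\lambda$. For $z\in\C_\Lambda$ and $\xi\in S_\lambda$ we have $|z-\xi|\gtrsim\rho(\lambda)+|z-\lambda|$, so
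\[
|V_\lambda(z)|\lesssim e_\lambda\,k(z,\lambda)^K.
\]
By \eqref{schur}, $V=\sum V_\lambda$ converges uniformly on $\C_\Lambda$ and tends to zero at infinity there. By the maximum principle its tails converge locally uniformly in $\C$. So $F=\chi-V$ is meromorphic, with at most simple poles, all in $\Lambda$. Moreover
\[
V^*_{\lambda'}:=\max_{\partial D^\delta(\lambda')}|V|\lesssim\sum_\lambda e_\lambda\,k(\lambda',\lambda)^K.
\]
Thus $V^*\in\ell^p$ by \eqref{schur}, using Schur's test if $p\ge1$ and the subadditivity of $t^p$ if $p<1$.

Let $d_\lambda$ be the residues of $F$ and put $c_\lambda=g'(\lambda)d_\lambda$. By \eqref{circ} and Stokes' theorem, $|d_\lambda|/\rho(\lambda)\lesssim e_\lambda+V^*_\lambda$, so (a) holds. Also, $F^\circ(\lambda)$ differs by at most $V^*_\lambda$ from the mean of $\chi$ over $\partial D^\delta(\lambda)$. This mean is $0$ for $\lambda\in\Gamma$. It equals $t_n$ for $\lambda\in\frac12D_n$, and for large $n$ there are $\gtrsim\mu(D_n)$ such points. Hence $F^\circ$ belongs to $\ell^p(\Gamma)$ but not to $\ell^p(\Lambda)$.

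Finally, on $\C_\Lambda$ we have $F\to0$ if $p<\infty$, and $F=O(|z|^{1/2})$ if $p=\infty$. By Lemma~\ref{pvrep} and \eqref{CF}, $\mathcal C$ also belongs to $\ell^p(\Gamma)$ but not to $\ell^p(\Lambda)$. So (b) holds, but by the necessity proved above $c$ is not a trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assume (i). Since $1/\rho$ has polynomial growth, \eqref{low} holds on $\Lambda$, and so on $\C$ by Lemma~\ref{growth}(ii). For any Cauchy transform $F$ of $c$ and $f=gF$, \eqref{jet} shows that
\begin{equation}\label{data}
\|[f]\|_{\ell^p(X)}\simeq\|ce^{-\phi}\|_{\ell^p(\Lambda)}+\|T(F)e^{-\phi}\|_{\ell^p(\Gamma)}.
\end{equation}
If $f\in\Fp$ then $|f/g|\lesssim\|f\|_pe^{-u}$ on $\C_\Lambda$. By Lemma~\ref{rep}, $F=f/g$ is a Cauchy transform of $f|\Lambda$, with $N$ and $\deg P$ bounded as stated. Then \eqref{easy} and \eqref{data} give (a) and (b$'$).

Conversely, assume (a) and (b$'$) and put $f=gF$. By Lemma~\ref{super}, $X$ is supercritical, and $[f]$ is bounded by \eqref{data}. Proposition~\ref{PL} shows that $f\in\Finf$. Proposition~\ref{sampling} then shows that $f\in\Fp$, with the right bound. This proves (iii) and the final assertions.

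Clearly (iii) implies (ii). Assume (ii). The closed sets
\[
\{f\in\Fp:|f(\lambda)|\le n(1+|\lambda|)^n|g'(\lambda)|\text{ for all }\lambda\in\Lambda\},\qquad n\ge1,
\]
cover $\Fp$. By Baire's theorem there is $M$ such that
\begin{equation}\label{baire}
|f(\lambda)|\lesssim\|f\|_p(1+|\lambda|)^M|g'(\lambda)|\qquad(f\in\Fp,\ \lambda\in\Lambda).
\end{equation}
We test this on peak functions as in \cite{MMO}. Let $g_0$ be any multiplier, let $\xi_1,\dots,\xi_K$ be $K$ of its zeros nearest to $\lambda$, and put
\[
f_\lambda(z)=g_0(z)\prod_{j=1}^K\frac{\rho(\lambda)}{z-\xi_j}.
\]
The points $\xi_j$ lie within a distance $O(\rho(\lambda))$ of $\lambda$. Therefore $|f_\lambda(\lambda)|\gtrsim e^{\phi(\lambda)}$ and $|f_\lambda(z)|e^{-\phi(z)}\lesssim k(z,\lambda)^K$. By \eqref{rho}, $\int_{D^R(\lambda)}dm/\rho^2\lesssim R^{2/a}$ for $R\ge1$, so $\|f_\lambda\|_p\lesssim1$ if $Kp>2/a$. Now \eqref{baire} gives (i).
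\end{proof}

\begin{rem}
The relative density of $\Lambda$ and the finite order of $g$ were used only to pass from (i) to \eqref{low}. Thus (iii) holds for every $\rho$-separated sequence whose generating function satisfies \eqref{low} on $\C$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{nolinear}]
Let $I$ be the space of functions in $\calf^\infty$ that vanish on $\Lambda^-$. Let $\mathcal B$ be the Bernstein space of entire functions $h$ with $\sup|h|e^{-\pi|\im z|/\omega}<\infty$. This supremum equals $\sup_\R|h|$, so $\mathcal B$ is a closed subspace of the space $C_b(\R)$ of bounded continuous functions. The function $g^-=\sigma/\sin(\pi z/\omega)$ satisfies
\[
|g^-(z)|\simeq e^{|z|^2-\pi|\im z|/\omega}\operatorname{dist}(z,\Lambda^-).
\]
By the maximum principle, $Sh=g^-h$ defines an isomorphism of $\mathcal B$ onto $I$. In particular $I$ has infinite dimension. If (i) held for some $g$ of finite order, Theorem~\ref{general} would force $I$ to consist of functions $gP$ with $\deg P\le N$. This proves the first claim.

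Suppose that $\mathcal E$ exists. Then $\Pi f=f-\mathcal E(f|\Lambda^-)$ is a bounded projection of $\calf^\infty$ onto $I$. We use three classical facts.
\begin{itemize}
\item The space $\calf^\infty$ is complemented in $e^{|z|^2}L^\infty(\C)$, by the Bergman projection \cite[Chapter 2]{Zh}.
\item A bounded operator from a subspace of a Banach space into $L^\infty$ extends boundedly to the whole space \cite[Section 4.3]{AK}.
\item Every projection of the continuous periodic functions onto the trigonometric polynomials of degree at most $n$ has norm $\gtrsim\log n$. This is the Kharshiladze-Lozinskii theorem \cite[Chapter 6]{Che}.
\end{itemize}
By the first two, $S$ extends to a bounded operator $\widetilde S:C_b(\R)\to\calf^\infty$. Then $Q=S^{-1}\Pi\widetilde S$ is a bounded projection of $C_b(\R)$ onto $\mathcal B$.

Fix $n$ and put $L=2n\omega$. For $h\in\mathcal B$ let $\mathcal Mh$ be the limit of $\frac1J\sum_{j=1}^{J}h(z+jL)$ as $J\to\infty$ along a fixed free ultrafilter. It exists locally uniformly by Montel's theorem. The map $\mathcal M$ is a projection of norm one onto the $L$-periodic elements of $\mathcal B$, which are the trigonometric polynomials of degree at most $n$ in $2\pi z/L$. So $\mathcal MQ$ projects the continuous $L$-periodic functions onto these polynomials, with norm at most $\|Q\|$. For large $n$ this contradicts the third fact.
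\end{proof}

\begin{thebibliography}{BMO}
\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.
\bibitem[Ba]{Ba} M. T. Barlow, \emph{Diffusions on fractals}, in Lectures on probability theory and statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998.
\bibitem[BO]{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. 464 (1995), 109--128.
\bibitem[Be]{Be} A. Beurling, \emph{The collected works of Arne Beurling}, Vol. 2, Birkh\"auser, 1989.
\bibitem[BMO]{BMO} J. Buckley, X. Massaneda and J. Ortega-Cerd\`a, \emph{Traces of functions in Fock spaces on lattices of critical density}, Bull. Lond. Math. Soc. 44 (2012), 222--240; arXiv:1008.3201.
\bibitem[Ca]{Ca} M. L. Cartwright, \emph{On certain integral functions of order one}, Quart. J. Math. 7 (1936), 46--55.
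\bibitem[Che]{Che} E. W. Cheney, \emph{Introduction to approximation theory}, McGraw-Hill, 1966.
\bibitem[Ch]{Ch} M. Christ, \emph{On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991), 193--230.
\bibitem[DK]{DK} A. Dumont and K. Kellay, \emph{Convergence of Lagrange interpolation series in the Fock spaces}, arXiv:1202.4244.
\bibitem[Iy]{Iy} V. G. Iyer, \emph{On the order and type of integral functions bounded at a sequence of points}, Ann. of Math. 38 (1937), 311--320.
\bibitem[Le]{Le} B. Ya. Levin, \emph{Lectures on entire functions}, Translations of Mathematical Monographs 150, Amer. Math. Soc., 1996.
\bibitem[LS]{LS} Yu. Lyubarskii and K. Seip, \emph{Convergence and summability of Gabor expansions at the Nyquist density}, J. Fourier Anal. Appl. 5 (1999), 127--157.
\bibitem[MMO]{MMO} N. Marco, X. Massaneda and J. Ortega-Cerd\`a, \emph{Interpolating and sampling sequences for entire functions}, Geom. Funct. Anal. 13 (2003), 862--914.
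\bibitem[Se]{Se} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann-Fock space I}, J. Reine Angew. Math. 429 (1992), 91--106.
\bibitem[SW]{SW} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann-Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.
\bibitem[Zh]{Zh} K. Zhu, \emph{Analysis on Fock spaces}, Graduate Texts in Mathematics 263, Springer, 2012.
\end{thebibliography}

\end{document}
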